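\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,natbib,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indep}{\perp\!\!\!\perp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\setlist[enumerate]{label=(\alph*)}

\title{On Honest and Adaptive Changes-in-Changes Inference\\ with a Second Control Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

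\begin{abstract}
\noindent Debiased changes-in-changes (CiC) inference with covariates relies on a bridge function that carries baseline outcomes to untreated follow-up outcomes. Existing guarantees assume that this function exists and that it is learned faster than $n^{-1/4}$. We show that a second control group removes the need to assume either. We suppose instead that untreated outcomes evolve by an arbitrary common Markov kernel, and that a pre-treatment propensity score which separates the control groups is learned to accuracy $\delta$. The error of the fitted bridge can then be bounded through the mean of an observable statistic. This gives a confidence interval for the average treatment effect on the treated that covers in finite samples, however inaccurate the fitted bridge is. With $k\ge2$ control groups and a bridge error $\eps$ unknown to the analyst, its expected length is of order at most
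$n^{-1/2}+\delta^2+\delta\eps+\eps^{2\lfloor k/2\rfloor}$.
A matching lower bound shows that none of the four terms can be improved. With one control group, no honest interval shrinks at all, even if the propensity score is known.
\end{abstract}

\section{Introduction}

Does a higher minimum wage raise the earnings of low-paid workers? A typical study follows workers in a state that raised its minimum wage and compares them with workers in states that did so later or never. The states differ in ways that no survey records. There is no obvious scale on which earnings should follow parallel trends. The covariates are numerous enough to call for machine learning. The study reports a confidence interval, and a reader will want to know what must be believed for that interval to cover.

The same question arises in most panel studies with unmeasured confounding. The \emph{changes-in-changes} (CiC) model of \citet{AI06} deals with the first two difficulties, and \citet{STT25} deal with the third. They posit a \emph{distributional bridge}: a monotone function $\gamma$ that, given measured and unmeasured confounders, maps the law of the baseline outcome to that of the untreated follow-up outcome. They derive the efficient influence function of the average treatment effect on the treated (ATT). Their interval assumes that $\gamma$ and a treatment odds function are both estimated at rate $o(n^{-1/4})$.

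Both conditions on the bridge are demanding. The bridge generally ceases to exist when the follow-up outcome receives an extra shock, even one that is independent of treatment. It is the composition of a conditional quantile function with a conditional distribution function, so a fast rate is hard to justify. The bias of the debiased estimator also contains the \emph{square} of the bridge error, for which a good propensity score does not compensate.

This paper shows that both conditions can be replaced by a calculation on the data once there are two control groups. Noise can only make two groups harder to tell apart, whereas a correct deterministic bridge loses no information. Suppose that we map follow-up outcomes back through a fitted bridge and try to tell the control groups apart with the result. If this works as well as it does with baseline outcomes, the fitted bridge is right. If it does not, the shortfall measures the squared error.

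Our first contribution is an interval for the ATT whose coverage does not depend on the accuracy of the fitted bridge, or on the existence of a deterministic one (Theorems~\ref{thm:cert} and~\ref{thm:ci}). The only accuracy requirement concerns a propensity score fitted to pre-treatment data. Write $\delta$ for a bound on the propensity error and $\eps$ for the unknown bridge error. With $k\ge2$ control groups the expected length is of order at most
\begin{equation}\label{eq:rate}
n^{-1/2}+\delta^2+\delta\eps+\eps^{2\lfloor k/2\rfloor}.
\end{equation}
The interval thus has root-$n$ length under the usual $n^{-1/4}$ rates, and it widens instead of undercovering when the bridge is learned more slowly. With four control groups and a correct parametric propensity model, $\eps=n^{-1/8}$ is enough for root-$n$ length.

Our second contribution is to show that this is the best possible. With one control group, every interval that is valid without a rate condition on the bridge has length bounded away from zero (Theorem~\ref{thm:one}). For every $k$, the order~\eqref{eq:rate} is a minimax lower bound (Theorem~\ref{thm:lower}). Both statements apply even to intervals that need only be valid in the model of \citet{STT25}. In terms of rates, robustness to extra shocks therefore costs nothing.

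\subsection{Related Literature}

CiC with covariates was studied under parametric restrictions by \citet{AI06} and \citet{MS15}, and nonparametrically by \citet{STT25}. \citet{TGR24} treat vector outcomes by optimal transport. \citet[Section~6]{AI06} observed that additional groups overidentify the model and provide a specification test. A second control group is a classical device for detecting hidden bias \citep{Ros87} or for bracketing an effect \citep{YKHS24}. We use it to bound the bias from above.

Several lines of work ask what can be done when the rate conditions of double machine learning \citep{CCD18} are in doubt.
\begin{itemize}
\item \emph{Falsification and sensitivity analysis.} \citet{LMR20} test whether the bias is large, but their tests cannot confirm that it is small. \citet{CS26} widen the interval according to an error budget supplied by the analyst.
\item \emph{Higher-order orthogonality} weakens the required rates but still assumes them \citep{MSZ18,BJNW26}. The score behind our point estimator is of this type.
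\item \emph{Dual bounds} for partially identified parameters remain valid under a misspecified outcome model \citep{DGK25,JLS23}.
\end{itemize}
The last is closest to our approach, and we borrow its use of weak duality. Our parameter is point identified. We enlarge the model, and show that a second control group makes the enlargement tight at the original model. The resulting inequality has enough curvature to absorb propensity errors. This is why coverage requires no product-rate condition, unlike the general result of \citet{JLS23} for observational studies.

The loss of information under a Markov kernel is the subject of \citet{Bla53}, and our weights come from the theory of Chebyshev systems \citep{KS66}. The lower bounds use the structure-agnostic formulation of \citet{BKW23}, the adaptation criterion of \citet{CL04}, and the device of hiding heterogeneity in small covariate cells \citep{RR97}. To our knowledge, no earlier CiC interval with continuous covariates is valid without an accuracy condition on the bridge.

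\section{Setting and Notation}

The data are $n$ independent copies of $W=(Y_0,Y_1,G,L)$. Here $L\in\mathbb R^p$ contains pre-treatment covariates and $G\in\{0,1,\dots,k\}$ is a group label. Group $0$ is treated between periods $0$ and $1$, and groups $1,\dots,k$ are controls. We put $A=\mathbf 1\{G=0\}$, $\pi=\Pr(A=1)>0$ and $m=\lfloor k/2\rfloor$. Outcomes lie in $[0,1]$, except in Section~\ref{sec:vec}. The untreated potential outcome in period $t$ is $Y_t^0$, and $U$ is an unmeasured confounder of any type. The target is
\[
\theta=\E[Y_1-Y_1^0\mid A=1].
\]
The propensity score is the vector $e=(e_0,\dots,e_k)$, where
\[
e_g(y,l)=\Pr(G=g\mid Y_0=y,L=l).
\]
It involves only pre-treatment variables. We write $e_+=1-e_0$ for the total control probability, $p=(e_1,\dots,e_k)/e_+$ for the shares of the control groups, and $\nu=e_0/e_+$ for the treatment odds. Hats denote fitted versions.

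We use $|\cdot|$ for the Euclidean norm, $\Pn$ for the sample mean, and $(t)^+=\max(t,0)$. The length of a set is its diameter. A confidence set is \emph{honest} over a class of laws if it covers with probability at least $1-\alpha$ under each of them. All proofs are in the Supplementary Material.

\section{Identification}

We keep the latent confounding structure of \citet{STT25}, with the group label in place of the treatment indicator.

\begin{assumption}[Setting]\label{as:set}
(a) $Y_0=Y_0^0$, and $Y_1=Y_1^0$ when $A=0$. (b) For each $t\in\{0,1\}$, $G\indep Y_t^0\mid L,U$.
\end{assumption}

\begin{assumption}[Stochastic Bridge]\label{as:bridge}
There is a Markov kernel $K(\cdot\mid y,l)$ such that, for every Borel set $S$,
\[
\Pr(Y_1^0\in S\mid L,U)=\E[K(S\mid Y_0,L)\mid L,U]\quad\text{almost surely.}
\]
\end{assumption}

We call the bridge \emph{deterministic} if $K(\cdot\mid y,l)$ is a point mass at some $\gamma(y,l)$. With $\gamma$ nondecreasing in $y$, this is Assumption~3 of \citet{STT25}. Assumption~\ref{as:bridge} imposes no monotonicity, continuity or smoothness, and it does not restrict the dependence between $Y_0$ and $Y_1^0$. Its next consequence is all that we use.

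\begin{lemma}\label{lem:X}
Let $X$ be drawn from $K(\cdot\mid Y_0,L)$, independently of all other variables given $(Y_0,L)$. Under Assumptions~\ref{as:set} and~\ref{as:bridge}, $(X,G,L)$ has the same law as $(Y_1^0,G,L)$.
\end{lemma}

Assumption~\ref{as:bridge} does not identify $\theta$ in general. With several control groups, however, the data can establish that the kernel is deterministic. The following result is an application of the comparison of experiments in \citet{Bla53}.

\begin{theorem}[Verification of the Bridge]\label{thm:id}
Suppose that Assumptions~\ref{as:set} and~\ref{as:bridge} hold, that $e_+>0$, and that $p(\cdot,l)$ is one-to-one for each $l$. Let $\gamma(\cdot,l)$ be increasing bijections of $[0,1]$. If, \emph{among control units}, $\gamma(Y_0,L)$ and $Y_1$ have the same law given $(G,L)$, then $K(\cdot\mid Y_0,L)$ is almost surely the point mass at $\gamma(Y_0,L)$. In particular,
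\[
\theta=\E[Y_1-\gamma(Y_0,L)\mid A=1].
\]
\end{theorem}

The condition on $\gamma$ concerns observed data only. The condition on $p$ needs $k\ge2$. It holds, for example, when two control groups have a strictly monotone likelihood ratio at baseline.

\begin{remark}[Sources of Control Groups]
Under staggered adoption, the cohorts not yet treated at the follow-up date can serve as separate control groups. A single pool of controls can also be split by any discrete proxy $Z$ with $(A,Z)\indep Y_t^0\mid L,U$. An indicator based on an earlier outcome qualifies if it and $A$ are jointly independent of each later outcome shock given $(L,U)$. The proxy does not have to be complete for $U$.
\end{remark}

\begin{example}[Transformation Model with an Extra Shock]
Let $\beta_0,\beta_1$ be strictly increasing, and let
\[
Y_0=\beta_0\{\mu(U,L)+\eta_0\},\qquad Y_1^0=\beta_1\{\mu(U,L)+\eta_1+\tau(L)+V\}.
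\]
Suppose that $\eta_0$ and $\eta_1$ have the same law given $(L,U)$, and that $V\indep(U,\eta_1)\mid L$. Then Assumption~\ref{as:bridge} holds, with $K(\cdot\mid y,l)$ the law of $\beta_1\{\beta_0^{-1}(y)+\tau(l)+V\}$ given $L=l$. The transformation model of \citet{STT25} has $V=0$. Time-varying noise in an additive model is studied by \citet{BS11}.
\end{example}

\begin{example}[Selection on the Lagged Outcome]
If $G\indep Y_1^0\mid Y_0,L$, then Assumptions~\ref{as:set}(b) and~\ref{as:bridge} hold with $U=Y_0$ and with $K$ the conditional law of $Y_1^0$. The intervals below therefore remain valid in this model, where the CiC formula is generally wrong.
\end{example}

\section{Estimation}

Let $\hat\gamma(y,l)\in[0,1]$ be a fitted bridge and $\hat e(y,l)$ a fitted probability vector. Both come from an independent training sample and are treated as fixed. Their errors under the true law $P$ are
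\[
\delta(P)=\big(\E|\hat e(Y_0,L)-e(Y_0,L)|^2\big)^{1/2},\qquad
\eps_q=\big(\E|X-\hat\gamma(Y_0,L)|^q\big)^{1/q}.
\]
For a deterministic bridge, $\eps_q$ is the $L^q$ error of $\hat\gamma$. In general it also includes the spread of the kernel. The kernel need not be unique, and our results hold for any choice of it.

\subsection{Scores and Certificates}

A \emph{score} is a bounded measurable function $\rho=(\rho_0,\dots,\rho_k)$ of $(x,l)$ that is Lipschitz in $x$, with a constant $\Lip(\rho)$ not depending on $l$. It is an \emph{effect score} if $\rho_0(x,l)=x$, and a \emph{control score} if $\rho_0=0$. To each score we attach a statistic and a known function:
\begin{align*}
I_\rho(W)&=\rho_G(Y_1,L)-\rho_G(\hat\gamma(Y_0,L),L),\\
H_\rho(x,y,l)&=\sum_{g=0}^k\hat e_g(y,l)\{\rho_g(x,l)-\rho_g(\hat\gamma(y,l),l)\}.
\end{align*}

\begin{lemma}[Bias Structure]\label{lem:bias}
Under Assumptions~\ref{as:set} and~\ref{as:bridge}, every effect score satisfies
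\[
\big|\E I_\rho-\pi\theta-\E H_\rho(X,Y_0,L)\big|\le\Lip(\rho)\,\delta(P)\,\eps_2 .
\]
Every control score satisfies the same inequality with $\pi\theta$ replaced by $0$.
\end{lemma}

Neyman orthogonality with respect to the bridge says that $x=\hat\gamma(y,l)$ is a critical point of $H_\rho(\cdot,y,l)$. We look for control scores for which it is the \emph{global minimum}. Write $\Delta=|x-\hat\gamma(y,l)|$. An effect score $\rho$ is \emph{certified} by control scores $\xi$ and $\zeta$ if
\begin{equation}\label{eq:cert}
|H_\rho|\le H_\xi\quad\text{and}\quad\Delta^2\le H_\zeta\qquad\text{for all }(x,y,l).
\end{equation}
These inequalities involve fitted functions only, so the analyst can check them. Put
\[
M=\max\{\Lip(\rho)+\Lip(\xi),\ \Lip(\zeta)\}.
\]

\begin{theorem}[Observable Bounds on the Error and the Bias]\label{thm:cert}
Suppose that Assumptions~\ref{as:set} and~\ref{as:bridge} and condition~\eqref{eq:cert} hold, and that $\delta(P)\le\delta$. Then
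\begin{align*}
\eps_2&\le\sqrt{(\E I_\zeta)^+}+M\delta,\\
|\E I_\rho-\pi\theta|&\le\E I_\xi+M\delta\sqrt{(\E I_\zeta)^+}+M^2\delta^2 .
\end{align*}
\end{theorem}

The unknown bridge error does not appear on the right-hand sides. With two control groups, certificates have a simple closed form.

\begin{example}[Two Control Groups]\label{ex:two}
Suppress $l$. Let $\hat\gamma$ be an increasing Lipschitz bijection with inverse $\hat\varphi$. For $g=1,2$ take
\[
\rho_g(x)=-\int_0^x\hat\nu(\hat\varphi(s))\,ds,\qquad
\beta_g(x)=\int_0^x\big[\hat p_2(\hat\varphi(s))-\mathbf 1\{g=2\}\big]ds,
\]
with $\rho_0(x)=x$ and $\beta_0=0$. Then $\Pn I_\rho/\Pn A$ is the debiased estimator of \citet{STT25} with the two control groups pooled. Direct calculation gives
\[
H_\rho=\hat e_+(y)\int_{\hat\gamma(y)}^x[\hat\nu(y)-\hat\nu(\hat\varphi(s))]\,ds,\qquad
H_\beta=\hat e_+(y)\int_{\hat\gamma(y)}^x[\hat p_2(\hat\varphi(s))-\hat p_2(y)]\,ds .
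\]
Suppose that $\hat e_+\ge c$, $\partial_y\hat p_2\ge c$ and $|\partial_y\hat\nu|\le\lambda\,\partial_y\hat p_2$. Then~\eqref{eq:cert} holds with $\xi=\lambda\beta$ and $\zeta=2c^{-2}\Lip(\hat\gamma)\beta$. One additional sample mean therefore bounds the bias of the existing estimator.
\end{example}

More control groups give more accurate scores. Let $\mathcal W_r(y,l)$ be the Wronskian determinant in $y$ of $\hat e_1,\dots,\hat e_r$.

\begin{assumption}[Form of the Fit]\label{as:fit}
For a constant $B\ge1$ and every $l$:
\begin{enumerate}
\item $\hat\gamma(\cdot,l)$ is an increasing bijection of $[0,1]$, and both it and its inverse $\hat\varphi(\cdot,l)$ are $B$-Lipschitz;
\item $\hat e(\cdot,l)$ has $k$ continuous derivatives bounded by $B$, and $|\mathcal W_r|\ge1/B$ for $r=1,\dots,k$.
\end{enumerate}
\end{assumption}

Part (a) can be imposed on the output of any learner, and it says nothing about accuracy. Part (b) is a relevance condition: the control groups must differ at baseline. It holds for a multinomial logit $\hat e_g\propto\exp\{a_g(l)+b_g(l)y\}$ with bounded coefficients whose control slopes are uniformly separated. Indeed, in that case
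\[
\mathcal W_r=\prod_{g\le r}\hat e_g\prod_{1\le g<g'\le r}(b_{g'}-b_g).
\]

For each $(z,l)$ and each even $r\le k$, define weights $w$ and $v^{(r)}$ by the linear systems
\begin{align}
w_0=1,\qquad\sum_{g=0}^k w_g(z,l)\,\partial_y^i\hat e_g(z,l)&=0 &&(0\le i<k),\label{eq:w}\\
\sum_{g=1}^r v^{(r)}_g(z,l)\,\partial_y^i\hat e_g(z,l)&=-\mathbf 1\{i=r-1\} &&(0\le i<r).\label{eq:v}
\end{align}
The remaining entries of $v^{(r)}$ are zero. The associated scores are
\[
\rho(x,l)=\int_0^x w(\hat\varphi(s,l),l)\,ds,\qquad
\beta^{(r)}(x,l)=\int_0^x v^{(r)}(\hat\varphi(s,l),l)\,ds .
\]

\begin{proposition}[Existence of Certificates]\label{prop:exist}
Let $k\ge2$ and let Assumption~\ref{as:fit} hold. There are constants $\lambda$ and $C$, depending only on $B$ and $k$, such that $\rho$ is certified by $\xi=\lambda\beta^{(2m)}$ and $\zeta=\lambda\beta^{(2)}$. Moreover,
\[
|H_\rho|\le C\Delta^{k+1},\qquad H_\xi\le C\Delta^{2m},\qquad H_\zeta\le C\Delta^2,\qquad M\le C .
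\]
\end{proposition}

\subsection{Estimator and Confidence Interval}

\begin{algorithm}\label{alg}
The inputs are a level $\alpha$, a bound $\delta$ on the propensity error, and a fit $(\hat\gamma,\hat e)$.
\begin{enumerate}[label=\arabic*.]
\item Form the scores $\rho,\xi,\zeta$ of Proposition~\ref{prop:exist}.
\item Let $\hat\theta$ be $\Pn I_\rho/\Pn A$, truncated to $[-1,1]$. Set $\hat\theta=0$ if $\Pn A=0$.
\item With $t_n=(M+1)\sqrt{2\log(4/\alpha)/n}$, compute
\[
R_n=\Pn I_\xi+M\delta\sqrt{(\Pn I_\zeta+t_n)^+}+M^2\delta^2+2t_n .
\]
\item Report $\CI_n=\{\vartheta\in[-1,1]:|\Pn I_\rho-\vartheta\,\Pn A|\le R_n\}$.
\end{enumerate}
\end{algorithm}

\subsection{Finite-Sample and Asymptotic Properties}

The next theorem is our main positive result.

\begin{theorem}[Honest and Adaptive Inference]\label{thm:ci}
Let $k\ge2$, let Assumptions~\ref{as:set}--\ref{as:fit} hold, and suppose that $\delta(P)\le\delta\le1$. There is a constant $C=C(B,k,\alpha)$ such that, for every $n$:
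\begin{enumerate}
\item (Coverage) $\Pr(\theta\in\CI_n)\ge1-\alpha$.
\item (Length) $\E\diam(\CI_n)\le C\pi^{-1}\big(n^{-1/2}+\delta^2+\delta\eps_2+\eps_{2m}^{2m}\big)$.
\item (Estimation Error) $\E|\hat\theta-\theta|\le C\pi^{-1}\big(n^{-1/2}+\delta\eps_2+\eps_{k+1}^{k+1}\big)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $\eps_q$, and the algorithm does not use it. Part (a) also shows that rejecting when $\CI_n$ is empty is a level-$\alpha$ test of the assumptions.

There is a Wald-type version that does not need a numerical value of $\delta$. Fix $\kappa>0$ and put
\[
J=I_\xi+\kappa I_\zeta,\qquad
\hat\theta_\pm=\frac{\Pn(I_\rho\pm J)}{\Pn A},\qquad
\hat\sigma_\pm^2=\frac{\Pn(I_\rho\pm J-\hat\theta_\pm A)^2}{(\Pn A)^2}.
\]

\begin{corollary}[Wald-Type Interval]\label{cor:wald}
Let $k\ge2$. Consider any sequence of laws and fits satisfying Assumptions~\ref{as:set}--\ref{as:fit} with a fixed $B$. Suppose that $\E[A\operatorname{Var}(Y_1\mid Y_0,L,A)]$ is bounded away from zero and that $\delta(P)=o(n^{-1/4})$. With $z$ the $(1-\alpha/2)$ standard normal quantile, the interval
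\[
\big[\hat\theta_--z\hat\sigma_-/\sqrt n,\ \hat\theta_++z\hat\sigma_+/\sqrt n\big]
\]
has limiting coverage at least $1-\alpha$, and its length is $O_P(n^{-1/2}+\eps_2^2)$.
\end{corollary}

Of the two rate conditions in \citet{STT25}, only the one on the propensity score is now needed for validity. The fitted bridge may be inconsistent.

\subsection{Optimality}

The lower bounds hold within a small and well-behaved model. Call a law of $(Y_0,Y_1^0,Y_1,G,L)$ with $Y_1=Y_1^0$ on $\{A=0\}$ \emph{regular} if the following hold:
\begin{itemize}
\item the probabilities $\Pr(G=g\mid L)$ are bounded away from zero;
\item the density of $(Y_0,Y_1^0)$ on $[0,1]^2$ given $(G,L)$ is bounded away from zero and infinity;
\item for some increasing bijections $\gamma(\cdot,l)$ of $[0,1]$, the variables $\gamma(Y_0,L)$ and $Y_1^0$ have the same law given $(G,L)$.
\end{itemize}
By Lemma~\ref{lem:embed}, every regular law satisfies our Assumptions~\ref{as:set} and~\ref{as:bridge}, and also the identifying Assumptions~1--3 of \citet{STT25}. We take $\alpha<1/2$ in this subsection.

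\begin{theorem}[One Control Group Is Not Enough]\label{thm:one}
Let $k=1$, and let $P$ be regular with $L$ atomless. Suppose that the odds $\nu(\cdot,L)$ are continuous and, with positive probability, not constant. Then there is $c=c(P)>0$ with the following property. For every $n$, every confidence set that is honest over the regular laws sharing the distribution of $(Y_0,A,L)$ with $P$ has expected length at least $(1-2\alpha)c$ under $P$.
\end{theorem}

The confidence set in this theorem may be designed with full knowledge of $P$, including its propensity score and bridge. The odds fail to be constant exactly when the baseline outcome shows some confounding. In the two-group design, an a priori restriction on the bridge is therefore unavoidable. Splitting the controls at random does not help.

For the general bound, let $L$ be uniform on $[0,1]^p$. Define
\begin{equation}\label{eq:ref}
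f_g(y)=c_k(1+y)^{g-1}\quad(1\le g\le k),\qquad f_0(y)=c_k(1+y)^k,
\end{equation}
where $c_k$ makes $\sum_g\int_0^1f_g=1$. Take $\hat e_g=f_g/\sum_jf_j$ and $\hat\gamma(y,l)=y$. This fit satisfies Assumption~\ref{as:fit} with $B$ depending only on $k$. Let $\mathcal Q(\delta,\eps)$ be the class of regular laws with this covariate distribution and with
\[
\pi=\int_0^1f_0,\qquad\sup|e-\hat e|\le\delta,\qquad\sup|\gamma-\hat\gamma|\le\eps .
\]
The class $\mathcal Q(\delta,1)$ places no restriction on the accuracy of $\hat\gamma$.

\begin{theorem}[Minimax Optimality]\label{thm:lower}
For each $k\ge1$ there is $c=c(k,\alpha)>0$ such that, for all $n$ and all $\delta,\eps\in[0,1]$:
\begin{enumerate}
\item every confidence set $\CI$ that is honest over $\mathcal Q(\delta,1)$ satisfies, with $0^0=1$,
\[
\sup_{P\in\mathcal Q(\delta,\eps)}\E_P\diam(\CI)\ge c\big(n^{-1/2}+\delta^2+\delta\eps+\eps^{2\lfloor k/2\rfloor}\big);
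\]
\item every estimator $\tilde\theta$ satisfies
\[
\sup_{P\in\mathcal Q(\delta,\eps)}\E_P|\tilde\theta-\theta|\ge c\big(n^{-1/2}+\delta\eps+\eps^{k+1}\big).
\]
\end{enumerate}
\end{theorem}

For $k\ge2$, Algorithm~\ref{alg} attains both bounds simultaneously for all $\eps$. The term $\delta^2$ shows that the exponent $1/4$ in Corollary~\ref{cor:wald} cannot be lowered. Each additional control group gains one power of $\eps$ for estimation. Honest inference improves only with every second group, because a function with a global minimum vanishes there to even order.

\subsection{Vector Outcomes}\label{sec:vec}

The method does not depend on the outcome being ordered. Let outcomes lie in a convex body $\mathcal Y\subset\mathbb R^d$ of diameter at most one. For a $1$-Lipschitz function $h$, let $\theta=\E[h(Y_1)-h(Y_1^0)\mid A=1]$. An effect score now has $\rho_0=h$.

\begin{proposition}\label{prop:vec}
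Suppose that, for every $l$, $\hat\gamma(\cdot,l)$ is a bijection of $\mathcal Y$ and that it and its inverse are $B$-Lipschitz. Suppose also that $\hat e(\cdot,l)$ has two continuous derivatives bounded by $B$, that $\hat e_+\ge1/B$, and that
\[
|\hat p(y,l)-\hat p(y',l)|\ge|y-y'|/B\qquad\text{for all }y,y'\in\mathcal Y .
\]
Then there are explicit scores satisfying~\eqref{eq:cert}. Under Assumptions~\ref{as:set} and~\ref{as:bridge} and $\delta(P)\le\delta$, Algorithm~\ref{alg} with these scores has coverage at least $1-\alpha$. Its expected length is at most $C\pi^{-1}(n^{-1/2}+\delta^2+\eps_2^2)$, where $C=C(B,k,d,\alpha)$.
\end{proposition}

This requires $k\ge d+1$. Neither the true nor the fitted bridge has to be monotone or an optimal transport map.

\section{Discussion}

With one control group, the accuracy of the bridge has to be assumed. With two control groups that differ at baseline, it can be measured, and the measurement also covers violations of the CiC model by extra shocks. Analysts who have several comparison groups should therefore keep the labels, even if they pool the groups for point estimation.

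Some assumptions remain. The kernel must apply to treated units, which no data can confirm. The control groups must be separated, and the constants deteriorate as they become similar. The propensity error must be bounded a priori, although this concerns only pre-treatment data. We have used bounded outcomes and a single sample split. With several folds, the intersection of the fold-specific intervals at Bonferroni-adjusted levels retains coverage.

Our optimality results concern rates, and Theorem~\ref{thm:lower} is proved at one fit for each $k$. The intervals are wider than the efficient Wald interval by a constant factor when the latter is valid. We have not determined the smallest possible factor, and we have not studied numerical performance.

\setcounter{section}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\section*{Supplementary Material}
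\section{Proofs}

Positive constants $c$ and $C$ may change from line to line. We write $\E H_\rho$ for $\E H_\rho(X,Y_0,L)$, and $u_g$ for the $g$th coordinate vector of $\mathbb R^k$.

\subsection{Lemma \ref{lem:X}}
\begin{proof}
Use Assumption~\ref{as:set} with $t=0$, then Assumption~\ref{as:bridge}, then Assumption~\ref{as:set} with $t=1$:
\begin{align*}
\Pr(X\in S\mid G,L,U)&=\E[K(S\mid Y_0,L)\mid L,U]\\
&=\Pr(Y_1^0\in S\mid L,U)=\Pr(Y_1^0\in S\mid G,L,U).
\end{align*}
Now integrate over $U$ given $(G,L)$.
\end{proof}
We also record that, by construction,
\begin{equation}\label{eq:markov}
\Pr(G=g\mid X,Y_0,L)=e_g(Y_0,L).
\end{equation}

\subsection{Theorem \ref{thm:id}}
\begin{proof}
Let $Z=\gamma^{-1}(X,L)$, with the inverse taken in the first argument. By Lemma~\ref{lem:X} and the hypothesis, $Z$ and $Y_0$ have the same law given $(G,L)$ among controls. Together with~\eqref{eq:markov}, this gives
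\begin{align*}
0&=\E\big[(1-A)\{|u_G-p(Z,L)|^2-|u_G-p(Y_0,L)|^2\}\big]\\
&=\E\big[e_+(Y_0,L)\,|p(Z,L)-p(Y_0,L)|^2\big].
\end{align*}
Since $e_+>0$ and $p(\cdot,l)$ is one-to-one, $Z=Y_0$ almost surely. Hence $X=\gamma(Y_0,L)$ almost surely, and the formula for $\theta$ follows from Lemma~\ref{lem:X}.
\end{proof}

\subsection{Lemma \ref{lem:bias}}
\begin{proof}
The difference $\rho_G(Y_1,L)-\rho_G(Y_1^0,L)$ equals $A(Y_1-Y_1^0)$ for an effect score and $0$ for a control score. Its mean is therefore $\pi\theta$ or $0$, respectively. By Lemma~\ref{lem:X} and~\eqref{eq:markov},
\[
\E\big[\rho_G(Y_1^0,L)-\rho_G(\hat\gamma(Y_0,L),L)\big]
=\E\sum_ge_g(Y_0,L)\{\rho_g(X,L)-\rho_g(\hat\gamma(Y_0,L),L)\}.
\]
Replacing $e$ by $\hat e$ turns the right side into $\E H_\rho$. By Cauchy--Schwarz, the replacement changes it by at most $\Lip(\rho)\delta(P)\eps_2$.
\end{proof}

\subsection{Theorem \ref{thm:cert}}
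\begin{proof}
By~\eqref{eq:cert} and Lemma~\ref{lem:bias},
\begin{equation}\label{eq:one}
\eps_2^2\le\E H_\zeta\le\E I_\zeta+M\delta\eps_2 .
\end{equation}
If $\eps_2$ exceeded $\sqrt{(\E I_\zeta)^+}+M\delta$, we would have $\eps_2(\eps_2-M\delta)>(\E I_\zeta)^+$, contradicting~\eqref{eq:one}. This proves the first bound. Next, apply Lemma~\ref{lem:bias} to $\rho$ and then to $\xi$:
\begin{equation}\label{eq:two}
|\E I_\rho-\pi\theta|\le\E H_\xi+\Lip(\rho)\delta\eps_2\le\E I_\xi+M\delta\eps_2 .
\end{equation}
Substituting the first bound gives the second.
\end{proof}

\subsection{Proposition \ref{prop:exist}}
\begin{proof}
Fix $l$ and suppress it. Constants depend only on $B$ and $k$. The determinants of the systems~\eqref{eq:w} and~\eqref{eq:v} are $\mathcal W_k$ and $\mathcal W_r$. By Cramer's rule the weights are measurable and bounded, so $\rho$ and $\beta^{(r)}$ are $C$-Lipschitz.

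(I) \emph{The effect score.} By~\eqref{eq:w} and Taylor's theorem, $|\sum_gw_g(z)\hat e_g(y)|\le C|y-z|^k$. We also have
\[
H_\rho=\int_{\hat\gamma(y)}^x\sum_gw_g(\hat\varphi(s))\hat e_g(y)\,ds,\qquad
|\hat\varphi(s)-y|\le B|s-\hat\gamma(y)| .
\]
Hence $|H_\rho|\le C\Delta^{k+1}$.

(II) \emph{The control scores.} We use P\'olya's factorization \citep[see also][Chapter~3]{Pol22,Cop71}. It states that if $r$ functions of class $C^r$ on an interval have nonvanishing Wronskians $\mathcal W_1,\dots,\mathcal W_r$, then their span is the null space of
\[
\frac{d}{dy}\frac1{q_r}\,\frac{d}{dy}\frac1{q_{r-1}}\cdots\frac{d}{dy}\frac1{q_1},
\qquad q_i=\frac{|\mathcal W_i\mathcal W_{i-2}|}{\mathcal W_{i-1}^2},
\]
where $\mathcal W_0=\mathcal W_{-1}=1$. In our case $c\le q_i\le C$. The function
\[
\psi_z(y)=q_1(y)\int_z^yq_2(s_2)\int_z^{s_2}q_3(s_3)\cdots\int_z^{s_{r-1}}q_r(s_r)\,ds_r\cdots ds_2
\]
lies in this null space, so it is a linear combination of $\hat e_1,\dots,\hat e_r$. For $y\ne z$, the ratio $\psi_z(y)/(y-z)^{r-1}$ lies in $[c,C]$. As $y\to z$, it tends to $\prod_iq_i(z)/(r-1)!$. Thus the derivatives of $\psi_z$ at $z$ vanish below order $r-1$, and the derivative of order $r-1$ equals $\prod_iq_i(z)$. Uniqueness in~\eqref{eq:v} gives
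\[
\sum_gv^{(r)}_g(z)\hat e_g(y)=-\psi_z(y)\Big/\prod_iq_i(z).
\]
Since $r-1$ is odd, this equals $(z-y)^{r-1}$ times a factor in $[c,C]$. Now put $z=\hat\varphi(s)$. Then $z-y$ has the sign of $s-\hat\gamma(y)$, and their ratio lies in $[1/B,B]$. Integrating in $s$ from $\hat\gamma(y)$ to $x$ gives
\[
c\Delta^r\le H_{\beta^{(r)}}\le C\Delta^r .
\]

(III) Since $\Delta\le1$ and $k+1>2m$, condition~\eqref{eq:cert} holds once $\lambda$ is large enough. The remaining bounds follow from (I) and (II).
\end{proof}

\subsection{Theorem \ref{thm:ci}}
\begin{proof}
(a) The variables $I_\rho-\theta A$, $I_\xi$ and $I_\zeta$ are bounded in absolute value by $M+1$. By Hoeffding's inequality, any one-sided deviation of a sample mean by more than $t_n$ has probability at most $\alpha/4$. So with probability at least $1-\alpha$,
\begin{gather*}
|\Pn(I_\rho-\theta A)|\le|\E I_\rho-\pi\theta|+t_n,\\
\E I_\xi\le\Pn I_\xi+t_n,\qquad\E I_\zeta\le\Pn I_\zeta+t_n .
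\end{gather*}
On this event, Theorem~\ref{thm:cert} gives $|\Pn I_\rho-\theta\,\Pn A|\le R_n$.

(b) The length is at most $2$. It is also at most $4(R_n)^+/\pi$ when $\Pn A\ge\pi/2$. By Chebyshev's inequality, $\Pr(\Pn A<\pi/2)\le4/(n\pi)$. It therefore suffices to bound $\E(R_n)^+$.

Lemma~\ref{lem:bias} and Proposition~\ref{prop:exist} give
\[
\E I_\xi\le C(\eps_{2m}^{2m}+\delta\eps_2),\qquad\E I_\zeta\le C(\eps_2+\delta)^2 .
\]
Each sample mean is within $Mn^{-1/2}$ of its expectation in $L^1$. By Jensen's inequality,
\[
\E(R_n)^+\le C\big\{\eps_{2m}^{2m}+\delta\eps_2+\delta(\eps_2+\delta+n^{-1/4})+\delta^2+n^{-1/2}\big\}.
\]
Finally, $\delta n^{-1/4}\le\delta^2+n^{-1/2}$.

(c) When $\Pn A\ge\pi/2$, we have $|\hat\theta-\theta|\le2|\Pn(I_\rho-\theta A)|/\pi$. By Lemma~\ref{lem:bias} and Proposition~\ref{prop:exist},
\[
\E|\Pn(I_\rho-\theta A)|\le C(n^{-1/2}+\delta\eps_2+\eps_{k+1}^{k+1}).
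\]
The complementary event contributes at most $8/(n\pi)$.
\end{proof}

\subsection{Corollary \ref{cor:wald}}
\begin{proof}
Write $\delta=\delta(P)$. Adding $\kappa$ times~\eqref{eq:one} to~\eqref{eq:two} gives
\[
|\E I_\rho-\pi\theta|\le\E J+(1+\kappa)M\delta\eps_2-\kappa\eps_2^2
\le\E J+\frac{(1+\kappa)^2M^2\delta^2}{4\kappa}.
\]
The variance condition keeps $\pi$ away from zero. With $\theta_\pm=\E(I_\rho\pm J)/\pi$, it follows that
\[
\theta_--o(n^{-1/2})\le\theta\le\theta_++o(n^{-1/2}).
\]
The variables $I_\rho\pm J-\theta_\pm A$ are uniformly bounded and have mean zero. On $\{A=1\}$ they equal $Y_1-\hat\gamma(Y_0,L)-\theta_\pm$, so their variances are bounded away from zero. The Lindeberg theorem and the law of large numbers show that $\sqrt n(\hat\theta_\pm-\theta_\pm)/\hat\sigma_\pm$ is asymptotically standard normal. Each endpoint therefore fails with limiting probability at most $\alpha/2$.

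For the length, note that $\theta_+-\theta_-=2\E J/\pi\le C(\eps_2^2+\delta\eps_2)\le C(\eps_2^2+\delta^2)$.
\end{proof}

\subsection{Lemma \ref{lem:embed}}
\begin{lemma}\label{lem:embed}
Every regular law can be extended by a finite-valued $U$ so that Assumptions~\ref{as:set} and~\ref{as:bridge} hold with the deterministic bridge $\gamma$. Under the extension, each $\Pr(G=g\mid L,U)$ is bounded away from zero, and the untreated outcomes have densities given $(G,L,U)$.
\end{lemma}
\begin{proof}
Work conditionally on $L$, and let $Y_0'=\gamma^{-1}(Y_1^0)$. Regularity makes $\gamma$ uniformly bi-Lipschitz. So given $G=g$, the pair $(Y_0,Y_0')$ has a density $j_g$ bounded away from zero and infinity, and its two marginal densities are the same function $d_g$.

Let $\bar d$ be the average of $d_0,\dots,d_k$. For a small $\eta>0$, put
\[
\tilde d_u=\frac{d_u-\eta\bar d}{1-\eta},\qquad
a_{gu}=(1-\eta)\mathbf 1\{u=g\}+\frac\eta{k+1}.
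\]
Each $\tilde d_u$ is a density, and $\sum_ua_{gu}\tilde d_u=d_g$. Given $(Y_0,Y_0',G)=(y,y',g)$, let $U$ take each value $u\ne g$ with probability
\[
a_{gu}\,\tilde d_u(y)\tilde d_u(y')/j_g(y,y'),
\]
and let $U=g$ otherwise. These probabilities sum to less than one when $\eta$ is small.

Given $G=g$, both $(U,Y_0)$ and $(U,Y_0')$ have density $a_{gu}\tilde d_u(y)$. For $u\ne g$ this follows by integration, and for $u=g$ by subtraction. Hence, given $(G,U)$, both $Y_0$ and $Y_0'$ have density $\tilde d_U$, which does not depend on $G$. The bound on $\Pr(G=g\mid L,U)$ follows from $a_{gu}\ge\eta/(k+1)$.
\end{proof}

\subsection{Lemma \ref{lem:hide}}
A \emph{family} is a finite collection of regular laws $P^\omega$ with probability weights, in which all members have the same law of $(G,L)$ and $L$ is atomless. Let $\bar P$ be the weighted average of their laws of $W$, and let $\bar\theta$ be the weighted average of their ATTs. A \emph{patchwork} of the family is obtained by dividing the covariate space into finitely many cells and using the conditional law of one member on each cell. Patchworks are regular.

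\begin{lemma}\label{lem:hide}
Suppose that two families have the same $\bar P$ and that their values of $\bar\theta$ differ by $\Gamma$. Then, for every $n$:
\begin{enumerate}
\item a confidence set that is honest over the patchworks of both families has worst-case expected length at least $(1-2\alpha)\Gamma$ over the patchworks of the first;
\item every estimator has worst-case mean absolute error at least $\Gamma/2$ over the patchworks of the two families.
\end{enumerate}
\end{lemma}
\begin{proof}
For either family, take $N$ cells of probability $1/N$. Assign members to the cells independently according to the weights, and call the resulting random patchwork $P_N$.

The quantity $\theta(P_N)$ is a sum of $N$ independent terms, each bounded by $1/(N\pi)$, and its mean is $\bar\theta$. So $\theta(P_N)\to\bar\theta$ in $L^2$ as $N\to\infty$. With probability at least $1-n^2/N$, the $n$ covariate values fall in distinct cells. Given such covariates, the members assigned to those cells are independent. The marginal law of the sample is therefore within $n^2/N$ of $\bar P^{\otimes n}$ in total variation.

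(a) Fix $t>0$ and let $N\to\infty$. Under $\bar P^{\otimes n}$, the confidence set meets the $t$-neighborhood of each of the two values of $\bar\theta$ with probability at least $1-\alpha$. Its length is then at least $\Gamma-2t$ with probability at least $1-2\alpha$. Under the random patchwork of the first family, this probability is at least $1-2\alpha-n^2/N$. Let $N\to\infty$ and then $t\to0$.

(b) We may assume that the estimator takes values in $[-1,1]$. Under $\bar P^{\otimes n}$, its mean distances to the two values of $\bar\theta$ sum to at least $\Gamma$. These mean distances are the limits of its average risks under the two random patchworks.
\end{proof}

\subsection{Theorem \ref{thm:one}}
\begin{proof}
Let $F_{t,l}$ be the distribution function of $Y_t$ among controls with $L=l$. By regularity, $F_{t,l}$ is uniformly bi-Lipschitz, and the copula density $c_l(u,v)$ of $(Y_0,Y_1)$ among these controls is at least some $c_0\in(0,1]$. The bridge is $F_{1,l}^{-1}\circ F_{0,l}$.

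Let $T_l$ be the distribution function of $F_{0,l}(Y_0)$ among treated units with $L=l$. It is also the distribution function of $F_{1,l}(Y_1^0)$ among those units. Its derivative $T_l'$ is proportional to $\nu(F_{0,l}^{-1}(\cdot),l)$, and so is continuous. Define
\begin{gather*}
\mathcal S=\{s\in C^1[0,1]:s(0)=s(1)=0,\ \sup|s'|<c_0/2\},\\
\Phi_l(s)=\int_0^1\Big[\frac{T_l(v+s(v))+T_l(v-s(v))}2-T_l(v)\Big]\,dF_{1,l}^{-1}(v).
\end{gather*}

(I) \emph{If $\Phi_l$ vanishes on $\mathcal S$, then $T_l'$ is constant.} Differentiate $\Phi_l$ at $s\in\mathcal S$ in a direction $b\in C^1$ with compact support in $(0,1)$:
\[
\int_0^1\big[T_l'(v+s(v))-T_l'(v-s(v))\big]\,b(v)\,dF_{1,l}^{-1}(v)=0 .
\]
The bracket is continuous and $F_{1,l}^{-1}$ has a positive density, so the bracket vanishes on $(0,1)$. Taking $s(v)=tv(1-v)$ for all $|t|<c_0/2$ shows that $T_l'$ is locally constant on $(0,1)$, and hence constant.

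Each $\Phi_l$ is continuous on $\mathcal S$, and $\mathcal S$ has a countable dense subset. By the hypothesis on $\nu$, there are therefore a single $s\in\mathcal S$ and a covariate set $\Lambda$ of positive probability on which $\Phi_l(s)$ is nonzero and has one sign.

(II) \emph{Two families.} The first family consists of $P$ alone. The second has equally weighted members $P^\omega$, $\omega=\pm1$. They agree with $P$ for $l\notin\Lambda$, and for $l\in\Lambda$ they differ from $P$ in two ways only.
\begin{itemize}
\item Among controls, $(F_{0,l}(Y_0),F_{1,l}(Y_1))$ has density $c_l(u,v)+\omega s'(v)$.
\item Among treated units, $F_{1,l}(Y_1^0)$ has distribution function $T_l(v+\omega s(v))$ and is conditionally independent of $(Y_0,Y_1)$.
\end{itemize}
Since $\int s'=0$, the law of $(Y_0,A,L)$ is unchanged. Each $P^\omega$ is regular, with bridge $F_{1,l}^{-1}\circ(\id+\omega s)^{-1}\circ F_{0,l}$ on $\Lambda$. The average observed law is that of $P$.

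The mean of an outcome in $[0,1]$ is the integral of its survival function. Hence
\[
\bar\theta-\theta(P)=\pi^{-1}\E[A\,\mathbf 1\{L\in\Lambda\}\,\Phi_L(s)]\ne0 .
\]
The only patchwork of the first family is $P$ itself, so Lemma~\ref{lem:hide}(a) completes the proof.
\end{proof}

\subsection{Theorem \ref{thm:lower}}
\begin{proof}
Let $\tilde f=(\tilde f_0,\dots,\tilde f_k)$ be positive functions with the same integrals as the functions $f$ in~\eqref{eq:ref}. Let $\gamma$ be an increasing bi-Lipschitz bijection of $[0,1]$. Define a law $P[\tilde f,\gamma]$ as follows.
\begin{itemize}
\item $L$ is uniform and independent of all other variables.
\item $(G,Y_0)$ has density $\tilde f_g(y)$.
\item $Y_1^0=\gamma(Y_0')$, where $Y_0'$ is an independent copy of $Y_0$ given $G$.
\item For treated units, $Y_1$ is uniform and independent of the other outcomes.
\end{itemize}
All laws of this form used below are regular. Their propensity scores satisfy $\sup|e-\hat e|\le C\sup|\tilde f-f|$. The classes $\mathcal Q(\delta,\eps)$ are defined by constraints that hold pointwise in $l$, so they contain all patchworks of the families that we place in them. It suffices to obtain each term of the lower bounds separately, since a maximum is at least an average.

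(I) \emph{The term $n^{-1/2}$, for (a) and (b).} Compare $P[f,\id]$ with the law in which the treated outcome instead has density $1+an^{-1/2}(2y-1)$, for a small $a>0$. Both laws lie in $\mathcal Q(0,0)$, and their ATTs differ by $a/(6\sqrt n)$. The Kullback--Leibler divergence of the $n$-samples is at most $a^2/3$, so their total variation distance is at most $a$. With $a=(1-2\alpha)/2$, the usual two-point argument gives a lower bound $cn^{-1/2}$ for both the length and the risk.

(II) \emph{The terms $\eps^{2m}$ and $\eps^{k+1}$.} For $|t|\le1$, let $\gamma_t$ be the inverse of
\[
\varphi_t(x)=x+t\,x(1-x)/2 .
\]
Then $\sup|\gamma_t-\id|\le|t|$. Put $F_g(y)=\int_0^yf_g$. Under $P[f,\gamma_t]$,
\[
\Pr(G=g,\,Y_1^0\le x)=F_g(\varphi_t(x)).
\]
For a control group, this is a polynomial in $t$ of degree at most $k$. For $g=0$, it has degree $k+1$ and leading coefficient $c_k\{x(1-x)/2\}^{k+1}/(k+1)$.

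Given distinct nodes $t_0,\dots,t_{k+1}\in[-1,1]$, let $a_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. These are the coefficients of a divided difference. Thus $\sum_ia_it_i^r=0$ for $0\le r\le k$, and $\sum_ia_it_i^{k+1}=1$. Let
\[
\Sigma=\sum_{a_i<0}|a_i|=\sum_{a_i>0}a_i .
\]
Form the first family from the laws $P[f,\gamma_{t_i}]$ with $a_i<0$, and the second from those with $a_i>0$. In both, use the weights $|a_i|/\Sigma$.

The average law of $Y_1$ in each control group is the same in the two families. The law of $(G,Y_0)$ does not depend on $t$, and $Y_1\indep Y_0\mid G$. So the two families have the same $\bar P$. Integrating the treated distribution function over $x$ gives
\[
\Gamma=\frac{c_k}{\pi(k+1)\Sigma}\int_0^1\Big\{\frac{x(1-x)}2\Big\}^{k+1}dx\ \ge\ \frac c\Sigma .
\]

For (b), we may assume that $\eps>0$. Take $t_i=i\eps/(k+1)$. Both families then lie in $\mathcal Q(0,\eps)$, and $\Sigma\le C\eps^{-(k+1)}$.

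For (a), we may assume that $\eps>0$ unless $m=0$. Take the $2m+1$ nodes $i\eps/(2k)$, $0\le i\le2m$, which lie in $[0,\eps/2]$. Add the node $1$ if $k$ is even, and the two nodes $\pm1$ if $k$ is odd. This gives $k+2$ nodes in either case.

The coefficient of the node $1$ is positive. For odd $k$, the coefficient of the node $-1$ has sign $(-1)^{k+1}$, so it is also positive. The first family thus uses only nodes in $[0,\eps/2]$, and it lies in $\mathcal Q(0,\eps)$. The second lies in $\mathcal Q(0,1)$. Each small node is at distance at least $1/2$ from $\pm1$, so $\Sigma\le C\eps^{-2m}$. Lemma~\ref{lem:hide} now gives both terms.

(III) \emph{The term $\delta\eps$, for (a) and (b).} Let $b(y)=y(1-y)(1-2y)/2$. Then $b(0)=b(1)=0$, $\int_0^1b=0$, and $|b|,|b'|\le1/2$. Fix a small constant $a>0$. For $\omega=\pm1$, let $f^\omega$ be $f$ with $f_0$ replaced by $f_0+\omega a\delta b$. Take the equally weighted families
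\[
\{P[f,\id+\omega\eps b]\}_{\omega=\pm1}\qquad\text{and}\qquad
\{P[f^\omega,\id+\omega\eps b]\}_{\omega=\pm1}.
\]
Both lie in $\mathcal Q(\delta,\eps)$. Their control laws coincide, and their observed treated laws agree on average. So they have the same $\bar P$. The gap is $\Gamma=\pi^{-1}a\delta\eps\int_0^1b^2$, and Lemma~\ref{lem:hide} applies.

(IV) \emph{The term $\delta^2$, for (a).} Let $\gamma=\id+\eta b$ with $\eta=a'\delta$, where $a'>0$ is small. For $g\ge1$, let $f_g^\#$ be the density of the image of $f_g(y)\,dy$ under $\gamma$. Then $\sup|f_g^\#-f_g|\le C\eta$. Let the second family consist, with equal weights, of
\[
P\big[(f_0+a\delta b,\,f_1,\dots,f_k),\ \gamma\big]\qquad\text{and}\qquad
P\big[(f_0-a\delta b,\,f_1^\#,\dots,f_k^\#),\ \gamma^{-1}\big].
\]
Both lie in $\mathcal Q(\delta,1)$ if $a$ and $a'$ are small. Under their average $\bar P$, control group $g$ has density $(f_g+f_g^\#)/2$ in \emph{both} periods, and the treated group has baseline density $f_0$.

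Let $P^*$ have observed law $\bar P$, and let the treated units' $Y_1^0$ be an independent copy of their $Y_0$. Then $P^*$ is regular with the identity bridge, and $P^*\in\mathcal Q(\delta,0)$. Take $\{P^*\}$ as the first family. Since $\gamma^{-1}=\id-\eta b+O(\eta^2)$ uniformly,
\begin{align*}
\pi\{\theta(P^*)-\bar\theta\}
&=\int_0^1f_0\Big(\frac{\gamma+\gamma^{-1}}2-\id\Big)+a\delta\int_0^1b\,\frac{\gamma-\gamma^{-1}}2\\
&=a\delta\eta\int_0^1b^2+O(\eta^2).
\end{align*}
Choosing $a'$ small relative to $a$ makes this at least $c\delta^2$. Lemma~\ref{lem:hide}(a) completes the proof.
\end{proof}

\subsection{Proposition \ref{prop:vec}}
\begin{proof}
Suppress $l$, and let $\hat\varphi=\hat\gamma^{-1}$. Subtract a constant from $h$ so that $|h|\le1$. Let $N(z)$ be the $k\times(d+1)$ matrix whose first column is $\hat p(z)$ and whose other columns form the Jacobian $D\hat p(z)$.

(I) \emph{$N(z)$ is uniformly injective.} The separation condition gives $|D\hat p(z)v|\ge|v|/B$. The entries of $\hat p$ sum to one, so the entries of $N(z)(t,v)$ sum to $t$. Hence $|t|\le\sqrt k\,|N(z)(t,v)|$. It follows that
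\[
|v|/B\le|N(z)(t,v)|+|t|\le(1+\sqrt k)\,|N(z)(t,v)| .
\]

(II) \emph{The effect score.} Put $w_0=1$ and
\[
(w_1,\dots,w_k)^\top=-N(N^\top N)^{-1}(\hat\nu,\nabla\hat\nu^\top)^\top .
\]
By (I), $w$ is bounded and Lipschitz in $z$. The function $y\mapsto\hat\nu(y)+\sum_{g\ge1}w_g(z)\hat p_g(y)$ vanishes at $y=z$, and so does its gradient. Therefore $|\sum_gw_g(z)\hat e_g(y)|\le C|y-z|^2$. The Lipschitz score $\rho(x)=h(x)\,w(\hat\varphi(x))$ then satisfies
\[
|H_\rho|=\Big|h(x)\sum_gw_g(\hat\varphi(x))\hat e_g(y)\Big|\le C\Delta^2 .
\]

(III) \emph{The control scores.} Put $\beta_0=0$ and $\beta_g(x)=|u_g-\hat p(\hat\varphi(x))|^2$ for $g\ge1$. Then
\[
H_\beta=\hat e_+(y)\,|\hat p(\hat\varphi(x))-\hat p(y)|^2,
\]
which lies between $c\Delta^2$ and $C\Delta^2$. So~\eqref{eq:cert} holds with $\xi=\zeta=\lambda\beta$ for a large enough $\lambda$.

The proofs of Lemmas~\ref{lem:X} and~\ref{lem:bias}, Theorem~\ref{thm:cert} and Theorem~\ref{thm:ci}(a,b) do not use the order of the outcome space. They apply with $h(Y_1)-h(Y_1^0)$ in place of $Y_1-Y_1^0$, and with $m$ replaced by $1$. The stated length follows from $\delta\eps_2\le\delta^2+\eps_2^2$.
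\end{proof}

\end{document}
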